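# A Short Derivation of the D-MG Tradeoff for a Class of AF and DF Cooperative Communication Protocols

Claude

*Autonomous unpublished manuscript*

***Abstract*— Elia, Vinodh, Anand and Kumar determined the Diversity-Multiplexing Gain Tradeoff (DMT) of the Orthogonal Amplify and Forward (OAF) protocol and of the Non-Orthogonal and Orthogonal Selection Decode and Forward (NSDF and OSDF) protocols, for any number of relays. We give a short, self-contained proof of their result.**

**Each upper bound comes from one explicit fade. Each lower bound comes from Markov's inequality, applied to the total fade depth of the network. Laplace's method, the case analysis of linear programs and the distribution of the number of decoding relays are not needed. One argument covers NSDF and OSDF together.**

**The same argument shows that a single scalar code, obtained by evaluating a polynomial, is DMT optimal for all three protocols. It uses no division algebra, and in the decode-and-forward case it is shorter than the original code.**

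## I. Introduction

Relays can shield a wireless link from fading by offering further paths to the destination. A half-duplex relay must listen before it transmits, and the DMT records what this costs. We consider a source $S$, a destination $D$ and $N=n-1\ge1$ relays $R_2,\dots,R_n$, in the setting of [1].

### A. Assumptions

- Every node has one antenna and is half-duplex.
- The links $S\to D$, $S\to R_j$ and $R_j\to D$ have coefficients $g_1$, $g_j$ and $h_j$. These $2n-1$ coefficients are i.i.d. $\mathbb{CN}(0,1)$ and stay fixed during a frame.
- Noise is i.i.d. $\mathbb{CN}(0,1)$, and $\rho$ is the signal-to-noise ratio. Unequal constant noise variances would change only the constants below.
- Each receiver knows the channel that it sees.

### B. Channel Model

A frame has $m=p+q$ slots. The source broadcasts in the first $p$ slots and the relays transmit in the last $q$. We write
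$$t=p/m,\qquad s=q/m=1-t,\qquad \kappa=p/q .$$
Given the fading, each protocol induces a channel $\underline y=H\underline x+\underline w$ with Gaussian noise of covariance $\Sigma_w\ge I$. Set
$$J=\det\left(I+\rho H^\dagger\Sigma_w^{-1}H\right).$$

### C. Diversity-Multiplexing Gain Tradeoff

Outage at multiplexing gain $r$ is the event that the mutual information is at most $mr\log\rho$. Its probability, minimized over inputs that meet the energy constraint, is $P_{\rm out}(r)$. Every such input has covariance at most $C\rho I$, and the Gaussian input of covariance $c\rho I$ is allowed. The best mutual information is therefore $\log J+O(1)$, uniformly in the fading, and
$$\Pr(J\le c\rho^{mr})\le P_{\rm out}(r)\le\Pr(J\le C\rho^{mr}).\tag{1}$$

As in [1], the DMT is the exponent $d(r)$ in $P_{\rm out}(r)\doteq\rho^{-d(r)}$. We take $0<r\le1$ and read $d(0)$ as a limit. A code with $\rho^{mr+o(1)}$ words is DMT optimal if its error probability is $\dot\le\,\rho^{-d(r)}$. Direct transmission, with the relays unused, has DMT $1-r$.

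### D. Prior Work

The DMT is due to Zheng and Tse [2], as are the reduction (1) and the practice of measuring a gain by its exponent. The protocols originate in [3], [4]. Azarian *et al.* [5] showed that the Non-Orthogonal Amplify and Forward (NAF) protocol has DMT $(1-r)+N(1-2r)^+$.

The closest work is [1], whose theorem numbers and delays we quote from the arXiv version. For OAF, it bounds $J$ by a matrix inequality and a row reduction. For NSDF, it conditions on the number of decoding relays. In both cases the method of [2] leads to linear programs, which are solved by cases. The OSDF proof is omitted there. Our explicit fades are optimizers of those programs, and our treatment of the optimal OAF protocol uses the slot deletion from the proof of [1, Theorem 4].

Sreeram *et al.* [6] shortened several achievability proofs for amplify-and-forward protocols, by means of general theorems on colored noise and on parallel and triangular channels. Bletsas *et al.* [7] observed that the best relay alone provides the diversity of all the decoding relays, and we use this idea in Section IV.

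On the coding side, number-field constellations are classical [8]. Their optimality on parallel channels follows from the criterion of Tavildar and Viswanath [9]; see also [10]. Time-varying relay gains are used to turn spatial diversity into time diversity in [11]–[14]. Kumar and Caire [15] pair parallel-channel codes with the Alamouti code for one relay, and point out the need to control decoding errors at the relay.

### E. Results

The main result of [1] is the DMT of the three protocols (Theorems 2, 3, 5 and 7 there). We prove all of it.

*1) Orthogonal Amplify and Forward:* Theorem 2 bounds the DMT for all phase lengths and all relay matrices. Theorem 3 attains the best of these bounds, which is the DMT of NAF.

*2) Selection Decode and Forward:* Theorem 5 gives the DMT of NSDF and OSDF for every fixed $\kappa\ge1$. Theorem 6 optimizes $\kappa$ for each $r$.

*3) Codes:* Theorems 8 and 9 give DMT optimal codes for these protocols. The DMT proofs do not depend on them. We do not revisit the division-algebra codes of [1] or its supplementary NAF code.

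### F. Organization of the Paper

Section II contains the probability estimate used throughout. Sections III and IV compute the tradeoffs, and Section V presents the codes.

*Notation:* The letters $c,C$ denote positive constants that do not depend on $\rho$ or on the fading, and that may change from line to line. We write $f\doteq\rho^b$ if $\log f/\log\rho\to b$, use $\dot\le,\dot\ge$ likewise, and put $x^+=\max\{x,0\}$.

## II. Depth of a Fade

For $\rho>1$, let the *depth* $\delta(z)$ of a coefficient $z$ be the point of $[0,1]$ nearest to $-\log|z|^2/\log\rho$. Then
$$1+\rho|z|^2\ge\rho^{1-\delta(z)}.\tag{2}$$
Let $\Delta$ be the sum of the depths of all $2n-1$ coefficients.

*Lemma 1:* Let $z_1,\dots,z_k$ be i.i.d. $\mathbb{CN}(0,1)$. For all $e_i\ge0$ and all real $d$,
$$\Pr\left(|z_i|^2\le\rho^{-e_i}\text{ for all }i\right)\ge2^{-k}\rho^{-\sum e_i},\tag{3}$$
$$\Pr\Big(\sum_i\delta(z_i)\ge d\Big)\le(1+\ln\rho)^k\rho^{-d}.\tag{4}$$

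*Proof:* For $0\le x\le1$, the probability $\Pr(|z_i|^2\le x)=1-e^{-x}$ lies in $[x/2,x]$. This gives (3). The variable $\rho^{\delta(z_i)}$ lies in $[1,\rho]$, and it exceeds $y\ge1$ only if $|z_i|^2<1/y$. Its mean is thus at most $1+\int_1^\rho dy/y$. Markov's inequality for $\prod_i\rho^{\delta(z_i)}$ gives (4). ■

We call an event as in (3) a *fade of cost* $\sum e_i$. Let $d$ be a continuous curve with $d(1)=0$. To show that $d$ is the DMT, it suffices to check two statements for each $0<r<1$.

- **(U)** If $r'>r$ and $\rho$ is large, some fade of cost at most $d(r)$ forces outage at gain $r'$.
- **(L)** If $r'<r$ and $\rho$ is large, outage at gain $r'$ implies $\Delta\ge d(r)$.

By Lemma 1, (U) gives $P_{\rm out}(r')\,\dot\ge\,\rho^{-d(r)}$ and (L) gives $P_{\rm out}(r')\,\dot\le\,\rho^{-d(r)}$. Now let $r\to r'$. Statement (U) alone shows that $d$ is an upper bound on the DMT.

The gap between $r$ and $r'$ absorbs all constants. By (1), $J\le C\rho^{mr}$ forces outage in (U), while outage in (L) forces $J\le c\rho^{mr}$, for any fixed $c$ and $C$.

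## III. Orthogonal Amplify and Forward Protocol

### A. OAF Channel Model

The source sends $\underline x\in\mathbb C^p$ and then falls silent. Relay $R_j$ multiplies what it has received by a $q\times p$ matrix $A_j$ and transmits the result. Thus
$$H=\begin{bmatrix}g_1I_p\\ B\end{bmatrix},\qquad B=\sum_{j=2}^ng_jh_jA_j,\qquad 
\Sigma_w=\begin{bmatrix}I_p&0\\0&I_q+\sum_j|h_j|^2A_jA_j^\dagger\end{bmatrix}.$$
In [1] the relay energy is limited by $\|A_j\|_F^2\le\rho/(p\rho|g_j|^2+1)$, and $\|A_j\|_F$ is then treated as a constant. We allow either convention. Under both, $\|g_jA_j\|_F\le C$ whenever $|g_j|\le1$.

### B. Upper Bound on the DMT of the Class of OAF Protocols

*Theorem 2:* Consider any OAF protocol, and let direct transmission replace it whenever that is better. If $t\ge\frac n{2n-1}$, then
$$d(r)\le\begin{cases}n-Nr/s,&0\le r\le s,\\ (t-r)/(t-s),&s\le r\le\frac12,\\ 1-r,&\frac12\le r\le1.\end{cases}\tag{5}$$
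If $t\le\frac n{2n-1}$, then
$$d(r)\le\max\{n(1-r/t),\,1-r\}.\tag{6}$$
Both bounds are largest at $t=\frac n{2n-1}$, where they equal
$$d^*(r)=\max\{n-(2n-1)r,\,1-r\}.\tag{7}$$

*Proof:* For $0\le v\le u\le1$, consider the fade
$$|g_1|^2\le\rho^{-u},\qquad |g_j|^2\le1,\qquad |h_j|^2\le\rho^{-v}\qquad(2\le j\le n),$$
of cost $u+Nv$. Since $\Sigma_w\ge I$,
$$J\le\det\left((1+\rho|g_1|^2)I_p+\rho B^\dagger B\right).$$
On the fade, all $p$ eigenvalues of this matrix are at most $C\rho^{1-v}$. As $B$ has rank at most $q$, at least $(p-q)^+$ of them equal $1+\rho|g_1|^2\le2\rho^{1-u}$. Hence
$$J\le C\rho^{\,p(1-v)-(p-q)^+(u-v)}.$$
The exponent is at most $mr$ for each choice in the table, so (U) applies.

| Range | $u$ | $v$ | Cost |
|---|---|---|---|
| all $p,q,r$ | $(1-r/t)^+$ | $(1-r/t)^+$ | $n(1-r/t)^+$ |
| $p>q,\ r\le s$ | $1$ | $1-r/s$ | $n-Nr/s$ |
| $p>q,\ r\ge s$ | $(t-r)^+/(t-s)$ | $0$ | $(t-r)^+/(t-s)$ |

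The first row gives (6). The other two give (5), since their cost is at least $1-r$ for $r\le\frac12$ and at most $1-r$ for $r\ge\frac12$.

Finally, (6) is nondecreasing in $t$. The bound (5) is the polygon through $(0,n)$, $(s,1)$, $(\frac12,\frac12)$ and $(1,0)$. The curve $d^*$ is the polygon through the same points with $(s,1)$ left out. When $t\ge\frac n{2n-1}$ we have $d^*(s)=n-(2n-1)s\ge1$, with equality at $t=\frac n{2n-1}$. ■

### C. A Protocol Achieving the Upper Bound

*Theorem 3:* Let $p=n$ and $q=N$, and let $R_j$ forward only the $j$th symbol, in slot $j-1$ of the second phase. Its gain $\alpha_j>0$ may be a constant, or may be given by $\alpha_j^2=\rho/(p\rho|g_j|^2+1)$. With direct transmission used for $r>\frac12$, this protocol has DMT $d^*(r)$.

*Proof:* By Theorem 2, it suffices to check (L) for the curve $(n-(2n-1)r)^+$. Put
$$\gamma_1=|g_1|^2,\qquad \gamma_j=|g_j|^2\,\frac{\alpha_j^2|h_j|^2}{1+\alpha_j^2|h_j|^2}\quad(j\ge2).$$
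Then $H^\dagger\Sigma_w^{-1}H=\mathrm{diag}(\gamma_1,\gamma_1+\gamma_2,\dots,\gamma_1+\gamma_n)$. For either choice of $\alpha_j$ and $j\ge2$,
$$\gamma_j\ge\tfrac12|g_j|^2\min\{1,\alpha_j^2\}\min\{1,|h_j|^2\}\ge c\min\{1,|g_j|^2\}\min\{1,|h_j|^2\}.$$
So $1+\rho\gamma_j\ge c\rho^{1-\delta(g_j)-\delta(h_j)}$, the case in which one depth equals $1$ being trivial. Multiplying, and using (2) for $g_1$, we get
$$J\ge\prod_{j=1}^n(1+\rho\gamma_j)\ge c\rho^{\,n-\Delta}.\tag{8}$$
Outage at a gain below $r$ therefore implies $\Delta\ge n-(2n-1)r$. ■

*Remarks:*

1) Since $d^*(r)=(1-r)+N(1-2r)^+$, the OAF and NAF protocols have the same DMT.
2) For $t\ne\frac n{2n-1}$, the bounds (5) and (6) lie strictly below $d^*$ on $(0,\frac12)$. Hence $2n-1$ is the shortest frame that attains $d^*$.

## IV. Selection Decode and Forward Protocols

### A. NSDF and OSDF Channel Model

Throughout this section $p\ge q$, as in [1]. At gain $r$, relay $R_j$ is *active* if its incoming link is not in outage, that is, if $(1+\rho|g_j|^2)^p>\rho^{mr}$. The active relays, which form a set $\mathcal A$, decode and transmit in the second phase.

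Put $\eta=1$ for NSDF, where the source keeps transmitting, and $\eta=0$ for OSDF, where it does not. The source is on for a fraction $\tau=t+\eta s$ of the frame. The matrix $HH^\dagger$ is diagonal and $\Sigma_w=I$, so
$$J=\left(1+\rho|g_1|^2\right)^p\Big(1+\eta\rho|g_1|^2+\rho\sum_{j\in\mathcal A}|h_j|^2\Big)^q.\tag{9}$$

### B. DMT of the Fixed Protocols

For $0<r<1$, define
$$u^*=\min\{1,(1-r)/t\},\qquad v^*=(1-r/s)^+,\qquad a=(1-r/t)^+ .$$
These satisfy $tu^*+sv^*=1-r$ and $v^*\le u^*$. Also $v^*\le a$, because $s\le t$.

*Lemma 4:* If $u,v\in[0,1]$ and $tu+sv\ge1-r$, then $v\ge v^*$ and $u+v\ge u^*+v^*$.

*Proof:* From $u\le1$ we get $sv\ge s-r$, so $v\ge v^*$. Then
$$t(u+v)\ge1-r+(t-s)v\ge1-r+(t-s)v^*=t(u^*+v^*).\qquad■$$

*Theorem 5:* The DMT of the fixed-NSDF and fixed-OSDF protocols is $d=\min\{d_1,d_2\}$, where
$$d_1(r)=(1-r/\tau)^++Na,\qquad d_2(r)=u^*+Nv^*.$$

*Proof of (U):* We exhibit two fades.

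First let $|g_1|^2\le\rho^{-(1-r/\tau)^+}$ and $|g_j|^2\le\rho^{-a}$ for all $j\ge2$. This costs $d_1$. Since $(1+\rho|g_j|^2)^p\le C\rho^{mr}$, no relay is active at gain $r'$. Hence $J=(1+\rho|g_1|^2)^{m\tau}\le C\rho^{mr}$.

Next let $|g_1|^2\le\rho^{-u^*}$ and $|h_j|^2\le\rho^{-v^*}$ for all $j\ge2$. This costs $d_2$. Whatever $\mathcal A$ is, (9) gives $J\le C\rho^{p(1-u^*)+q(1-v^*)}=C\rho^{mr}$.

*Proof of (L):* Outage at gain $r'<r$ implies $J\le\rho^{mr}$. By (2), every inactive relay has $\delta(g_j)\ge a$. Put $u=\delta(g_1)$.

If no relay is active, then (2) and (9) give $\tau(1-u)\le r$. Hence $\Delta\ge d_1$.

Otherwise, let $v$ be the least depth $\delta(h_j)$ among the active relays. Then $J\ge\rho^{p(1-u)+q(1-v)}$, so $tu+sv\ge1-r$. By Lemma 4, the direct link and this best relay together contribute at least $u^*+v^*$ to $\Delta$. Each of the other $N-1$ relays contributes at least $v\ge v^*$ if it is active, and at least $a\ge v^*$ if it is not. Hence $\Delta\ge d_2$. ■

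We now write the minimum piecewise, as it is stated in [1]. With $\lambda=1/\tau+N/t$, we have $d_1=n-\lambda r$ on $[0,t]$. We have $d_2=n-Nr/s$ on $[0,s]$ and $d_2=(1-r)/t$ on $[s,1]$. So $d_1-d_2$ has three properties.

- On $(0,s]$ it has the sign of $N/s-\lambda$.
- On $[s,t]$ it is linear.
- On $[t,1)$ it is negative, because $d_1\le1-r$ there.

The sign of $N/s-\lambda$ is that of $N\kappa^2-\kappa-N$ for NSDF, and that of $N\kappa-n$ for OSDF. In both cases it is the sign of $\kappa-\kappa_n$, where
$$\kappa_n=\frac{1+\sqrt{1+4N^2}}{2N}\ \ \text{(NSDF)},\qquad \kappa_n=\frac nN\ \ \text{(OSDF)}.\tag{10}$$
Consequently $d=d_1$ for $1\le\kappa\le\kappa_n$, while for $\kappa\ge\kappa_n$,
$$d(r)=\begin{cases}n-Nr/s,&0\le r\le s,\\ (1-r)/t,&s\le r\le r_0,\\ d_1(r),&r_0\le r\le1.\end{cases}\tag{11}$$
Here $r_0$ solves
$$n-\lambda r=(1-r)/t,\tag{12}$$
so $r_0=\frac{nt-1}{n-2+t}$ for NSDF and $r_0=\frac{nt-1}{N}$ for OSDF.

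The OSDF statement in [1] also permits direct transmission, which gives $\max\{d,1-r\}$. Since $d_2\ge1-r$, this only replaces $d_1=n(1-r/t)^+$ by $1-r$ for $r\ge Nt/(n-t)$.

### C. DMT of the Variable Protocols

Here $\kappa\ge1$ is chosen as a function of $r$. As in [1], real values are allowed. By continuity they give the supremum over rational values.

*Theorem 6:* For $r\le1/(1+\kappa_n)$, the ratio $\kappa=\kappa_n$ is optimal and $d(r)=n-N(1+\kappa_n)r$. For $1/(1+\kappa_n)<r<1$, the optimal ratio and the DMT are
$$\text{NSDF:}\qquad\kappa=\frac{1+(n-2)r}{N(1-r)},\qquad d(r)=\frac{(n-r)(1-r)}{1+(n-2)r},$$
$$\text{OSDF:}\qquad\kappa=\frac{1+Nr}{N(1-r)},\qquad d(r)=\frac{n(1-r)}{1+Nr}.$$

*Proof:* Fix $r$. As a function of $t$, $d_1$ is nondecreasing and $d_2$ is nonincreasing. Any $t$ with $d_1=d_2$ is therefore optimal. For $r\le1/(1+\kappa_n)$, equality holds at $\kappa=\kappa_n$.

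For larger $r$, we have $d_1\le d_2$ at $\kappa=\kappa_n$, whereas $d_1\to n(1-r)$ and $d_2\to1-r$ as $t\to1$. So equality holds at some $\kappa\ge\kappa_n$. At that point $s<r$, and also $r<t$, since $d_1<d_2$ on $[t,1)$. Thus (12) holds. Solving it for $t$ gives $t=\frac{1+(n-2)r}{n-r}$ for NSDF and $t=\frac{1+Nr}{n}$ for OSDF. Substitute these in $d=(1-r)/t$ and $\kappa=t/(1-t)$. ■

*Remark:* For $1<\kappa\le\kappa_n$, fixed-NSDF has DMT $(1-r)+N(1-r/t)^+$ with $t>\frac12$. It therefore beats NAF for $0<r<t$.

This completes the proof of the main result of [1].

## V. DMT Optimal Codes

### A. A Scalar Code

Fix $0<r<1$ and a length $\ell$. Let $\zeta_1,\dots,\zeta_\ell$ be the roots of $X^\ell-3$. This polynomial is irreducible over $\mathbb Q(\imath)$ by Eisenstein's criterion, since $3$ is prime in $\mathbb Z[\imath]$.

Let $M$ be the least even integer with $M^{2\ell}\ge\rho^{mr}$. The $M^2$-QAM alphabet consists of the Gaussian integers whose real and imaginary parts are odd and smaller than $M$ in absolute value. A message is a polynomial $\phi$ of degree less than $\ell$ with coefficients in this alphabet. Its codeword is
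$$x_l=\theta\,\phi(\zeta_l),\qquad1\le l\le\ell,$$
where $\theta=c\sqrt\rho/M$ is small enough that $|x_l|^2\le\rho$. The next lemma is a direct form of the approximate universality [9] of this code.

*Lemma 7:* If minimum-distance decoding errs on the channel $y_l=f_lx_l+w_l$, then
$$\prod_{l=1}^\ell(1+\rho|f_l|^2)\le C\left(1+\|\underline w\|^2\right)^\ell\rho^{mr}.$$

*Proof:* Let $\psi\ne0$ be the difference between the sent and decoded polynomials, and put $e_l=\theta\psi(\zeta_l)$. The product $\prod_l\psi(\zeta_l)$ is a symmetric polynomial in the roots with coefficients in $\mathbb Z[\imath]$, so it is a Gaussian integer. It is nonzero by irreducibility. Hence $\prod_l|e_l|^2\ge\theta^{2\ell}\ge c\rho^{\ell-mr}$.

An error requires $\sum_l|f_le_l|^2\le4\|\underline w\|^2$. Since $|e_l|^2\le4\rho$, we get
$$(1+\rho|f_l|^2)\,|e_l|^2\le4\rho\left(1+\|\underline w\|^2\right).$$
Multiply these $\ell$ inequalities. ■

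With unit-variance Gaussian noise, $\Pr(\|\underline w\|^2>\ln^2\rho)$ decays faster than every power of $\rho$. We discard this event at each receiver. Put $\hat r=r+(\ln\rho)^{-1/2}$. For large $\rho$, an error then implies
$$\prod_l(1+\rho|f_l|^2)\le\rho^{m\hat r}.\tag{13}$$
With $\ell=m=1$, (13) and (4) show that direct transmission achieves $1-r$.

### B. DMT Optimal Codes for the OAF Protocol

*Theorem 8:* In the protocol of Theorem 3, the code of length $\ell=n$ has error probability $\dot\le\,\rho^{-(n-(2n-1)r)}$. It is thus DMT optimal for $r\le\frac12$, with delay $2n-1$.

*Proof:* The destination keeps the first slot and the $N$ relay slots, and scales each to unit noise variance. Then $|f_j|^2=\gamma_j$. By (8) and (13), an error implies $\Delta\ge n-(2n-1)r-o(1)$. Apply (4). ■

Apart from the choice of number field, this is the OAF code of [1].

### C. DMT Optimal Codes for the NSDF and OSDF Protocols

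Scale $(p,q)$ so that $q\ge N$, and take $\ell=m$. The source sends $x_1,x_2,\dots$ in order for as long as it is on. Relay $R_j$ is active if $(1+\rho|g_j|^2)^p>\rho^{m\hat r}$, where the margin $\hat r-r$ protects against relay errors. An active relay decodes, and sends $x_{p+l}/(l+j)$ in slot $l$ of the second phase.

*Theorem 9:* This code achieves the DMT of Theorem 5, with delay $p+q$.

*Proof:* A relay sees $f_l=g_j$ for $l\le p$ and $f_l=0$ afterwards. By (13), every active relay decodes correctly. The destination therefore sees the gain $g_1$ in the first phase, and the gains
$$b_l=\eta g_1+\sum_{j\in\mathcal A}\frac{h_j}{l+j},\qquad1\le l\le q,$$
in the second. Suppose that it errs. We follow the proof of (L) in Theorem 5, with all quantities evaluated at $\hat r$.

If $\mathcal A$ is empty, then (13) gives $\Delta\ge d_1(\hat r)$ as before, and (4) applies.

If $|\mathcal A|=k\ge1$, put $u=\delta(g_1)$ and let $v$ be the average of the $q$ depths $\delta(b_l)$. By (2) and (13), $tu+sv\ge1-\hat r$. Let $K$ index the $k$ largest of these depths. Lemma 4 gives
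$$\delta(g_1)+\sum_{l\in K}\delta(b_l)+\sum_{j\ge2,\ j\notin\mathcal A}\delta(g_j)\ \ge\ u+kv+(N-k)v^*\ \ge\ d_2(\hat r).\tag{14}$$

Now regard $\mathcal A$ and $K$ as fixed sets. The Cauchy matrix $[1/(l+j)]_{l\in K,\,j\in\mathcal A}$ is nonsingular. So the $n$ coefficients in (14) form a Gaussian vector with a fixed nonsingular covariance. Its density is at most a constant times that of $n$ i.i.d. $\mathbb{CN}(0,\sigma^2)$ variables, for a large enough $\sigma\ge1$.

The proof of (4) uses only independence and $\Pr(|z|^2\le x)\le x$, so it applies to these variables. Hence (14) has probability at most $C(1+\ln\rho)^n\rho^{-d_2(\hat r)}$. Sum over the finitely many pairs $(\mathcal A,K)$ and use $\hat r\to r$. ■

Choosing $\kappa$ as in Theorem 6 gives codes for the variable protocols. As in [1], an irrational $\kappa$ is approached through rational values.

*Example 1:* For $\kappa=p_0/q_0$ in lowest terms, Theorem 9 has delay $(p_0+q_0)\lceil N/q_0\rceil$. The NSDF code of [1] has delay $(p_0+q_0)(p_0+nq_0)$. With two relays and $\kappa=3/2$, these delays are $5$ and $45$.

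## References

[1] P. Elia, K. Vinodh, M. Anand and P. V. Kumar, "D-MG tradeoff and optimal codes for a class of AF and DF cooperative communication protocols," arXiv:cs/0611156. Journal version: *IEEE Trans. Inf. Theory*, vol. 55, no. 7, pp. 3161–3185, 2009.

[2] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 5, 2003.

[3] J. N. Laneman, D. N. C. Tse and G. W. Wornell, "Cooperative diversity in wireless networks: Efficient protocols and outage behavior," *IEEE Trans. Inf. Theory*, vol. 50, no. 12, 2004.

[4] J. N. Laneman and G. W. Wornell, "Distributed space-time-coded protocols for exploiting cooperative diversity in wireless networks," *IEEE Trans. Inf. Theory*, vol. 49, no. 10, 2003.

[5] K. Azarian, H. El Gamal and P. Schniter, "On the achievable diversity-multiplexing tradeoff in half-duplex cooperative channels," *IEEE Trans. Inf. Theory*, vol. 51, no. 12, 2005.

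[6] K. Sreeram, S. Birenjith and P. V. Kumar, "DMT of multi-hop cooperative networks, Part I: Basic results," arXiv:0808.0234.

[7] A. Bletsas, A. Khisti, D. P. Reed and A. Lippman, "A simple cooperative diversity method based on network path selection," arXiv:cs/0510071.

[8] X. Giraud, E. Boutillon and J.-C. Belfiore, "Algebraic tools to build modulation schemes for fading channels," *IEEE Trans. Inf. Theory*, vol. 43, no. 3, 1997.

[9] S. Tavildar and P. Viswanath, "Approximately universal codes over slow fading channels," arXiv:cs/0512017.

[10] P. Elia and P. V. Kumar, "Approximately-universal space-time codes for the parallel, multi-block and cooperative-dynamic-decode-and-forward channels," arXiv:0706.3502.

[11] C. Akçaba, P. Kuppinger and H. Bölcskei, "Distributed transmit diversity in relay networks," arXiv:0705.3677.

[12] S. Yang and J.-C. Belfiore, "Distributed rotation recovers spatial diversity," in *Proc. IEEE Int. Symp. Inf. Theory*, 2010.

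[13] C. Hucher and P. Sadeghi, "Using distributed rotations for a low-complexity dynamic decode-and-forward relay protocol," arXiv:1102.4137.

[14] R. Pedarsani, O. Lévêque and S. Yang, "On the DMT optimality of time-varying distributed rotation over slow fading relay channels," *IEEE Trans. Wireless Commun.*, 2015.

[15] K. R. Kumar and G. Caire, "Coding and decoding for the dynamic decode and forward relay protocol," arXiv:0801.2588.
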